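# Sharp comparison theorems for the causal completion of asymptotically stationary spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores, Herrera and Sánchez compare the causal completion of a spacetime, modulo "strains", with that of a stationary model. They assume uniform, integrable convergence of the light cones. To obtain a homeomorphism, they also assume that the unknown quotient is Hausdorff. We replace the first assumption by a weaker condition on time delays, and the second by a necessary and sufficient condition on the model alone. A sharp bound on one time derivative removes the quotient altogether. We also show that their main theorem fails, as stated, for an incomplete model, and that the Osgood condition is the exact modulus of continuity that repairs it.

## 1. Setting and previous results

Let $M$ be a connected manifold and $V=\mathbb R\times M$. We consider smooth metrics
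$$g=-dt^2+\omega_t\otimes dt+dt\otimes\omega_t+h_t, \tag{1}$$
where $\omega_t$ is a one-form and $h_t$ is a Riemannian metric on $M$. A curve $(t(s),c(s))$ is future timelike exactly when $\dot t>F_t(\dot c)$, where
$$F_t(v)=\sqrt{h_t(v,v)+\omega_t(v)^2}+\omega_t(v).$$

The *model* $g_0$ is a metric of the form (1) that does not depend on $t$. Its Finsler metric is $F$, with possibly non-symmetric distance $d$. Other objects of the model carry a subscript $0$. Thus $(t,x)\ll_0(s,y)$ if and only if $d(x,y)<s-t$. For $p=(t(p),x(p))$ we write $p+\varepsilon=(t(p)+\varepsilon,x(p))$.

**The causal completion** [2, 9]. A *chain* is a sequence $p_1\ll p_2\ll\cdots$. An *IP* is a set $P=\bigcup_k I^-(p_k)$ generated by a chain, or equivalently the past of a future timelike curve. The IPs form the set $\hat V$. Dually, the IFs form $\check V$.

Let LI and LS be the lower and upper limits of sets. Write $P\in\hat L(P_n)$ if $P\subset{\rm LI}(P_n)$ and $P$ is a maximal IP in ${\rm LS}(P_n)$. The operator $\check L$ is dual.

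Put $\downarrow Q=I^-\{p:p\ll q\text{ for all }q\in Q\}$, and define $\uparrow P$ dually. Write $P\sim_S Q$ if $P$ is a maximal IP in $\downarrow Q$ and $Q$ is a maximal IF in $\uparrow P$. The completion $\overline V$ consists of these pairs, together with $(P,\emptyset)$ and $(\emptyset,Q)$ for those $P$ and $Q$ that have no partner.

Write $(P,Q)\in L((P_n,Q_n))$ if each non-empty component lies in $\hat L(P_n)$, respectively $\check L(Q_n)$. In each of the three spaces, a set is closed when it contains all such limits of its sequences.

**The best previous result** is due to Flores, Herrera and Sánchez [1]. They assume that the Cauchy completion of $(M,d)$ is locally compact, that $d$ extends to a generalized distance on it, and that
$$\alpha(t)F\le F_t\le F,\qquad \int_{\mathbb R}\Big(\frac1\alpha-1\Big)dt<\infty \tag{2}$$
for a smooth $\alpha>0$. They define an equivalence relation $\sim$, whose classes are called *strains*, and state the following.

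* The natural map $\hat{\mathcal J}:\hat V_0\to\hat V/{\sim}$ is a continuous bijection [1, Theorem 5.16].
* The natural map $\mathcal J:\overline V_0\to\overline V/{\sim}$ is injective and continuous [1, Theorem 6.11, the main theorem].
* Each map is a homeomorphism if its target is Hausdorff.

Non-trivial strains do occur [1, 4]. Sánchez's later survey [5, §5.3] uses this result and suggests trying to control the strains by $C^1$ bounds. I know of no subsequent strengthening.

## 2. New results

Let $X$ be the completion of $M$ for the metric $d(x,y)+d(y,x)$. The function $d$ extends continuously to $X$. Fix $x_0\in M$ and put
$$Z=\mathbb R\times X,\qquad r=d(x_0,\cdot),\qquad u=t-r,\qquad W_{R,T}=\{|u|\le R,\ t\ge T\}\cap V.$$
Each condition marked $+$ has a time dual marked $-$, obtained by reversing $t$ and the Finsler metrics.

We keep the hypothesis of [1] on the model, in its Hopf–Rinow form (see §7).

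**(M⁺)** $d(x,y)>0$ for $x\ne y$ in $X$, and the sets $\{r\le R\}\subset X$ are compact.

We replace (2) by the following conditions.

**(H0)** Over each compact subset of $Z$, $C^{-1}F\le F_t\le CF$ for some $C$.

**(H1⁺)** For each $p\in V$ there is $R$ such that, in $V$, $\{u>R\}\subset I^+(p)\subset\{u>-R\}$.

**(H2⁺)** For all $R,\varepsilon>0$ there is $T=T(R,\varepsilon)$ such that, for $p,q\in W_{R,T}$,
$$p\ll q\ \Rightarrow\ p\ll_0q+\varepsilon,\qquad\quad p\ll_0q\ \Rightarrow\ p\ll q+\varepsilon .$$

These conditions require no inclusion between cones. They also require no convergence of $g$ in spatially bounded regions.

Call $z\in Z$ *regular* if, on some neighbourhood of $z$,
$$|F_t-F_s|\le\mu(|t-s|)F,\qquad \int_0^1\frac{d\sigma}{\mu(\sigma)}=\infty, \tag{3}$$
where $\mu$ is continuous, non-decreasing and vanishes only at $0$. A Lipschitz bound in $t$ suffices. Call $g$ *regular* if every point of $Z$ is regular. **If $X=M$, then (H0) and regularity are automatic.**

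For $z\in Z$ put $f_z=t(z)-d(\cdot,x(z))$. Model IPs are the sets $\{t<f(x)\}$ with $f=\lim f_{p_k}$ along a $g_0$-chain. We identify such an IP with $f$. Then, as in [3],
$$\hat V_0=\{f_z:z\in Z\}\sqcup\mathcal B\sqcup\{\infty\},$$
where the *Busemann functions* $\mathcal B$ are the finite limits with $t(p_k)\to\infty$.

Call the model *unnested* if $b\le b'$ in $\mathcal B$ implies that $b'-b$ is constant, and the same holds towards the past. In the language of [8], the detour cost between distinct Busemann points is always infinite.

**Theorem A.** *Assume* (M⁺), (H0), (H1⁺) *and* (H2⁺). *For each IP $P$, the pointwise limit $\hat\Psi(P)=\lim f_{p_k}$ exists and does not depend on the generating chain. The map $\hat\Psi:\hat V\to\hat V_0$ is onto. Call its fibres strains. Then*
$$\hat{\mathcal J}:\hat V_0\to\hat V/{\sim},\qquad f\mapsto\hat\Psi^{-1}(f),$$
*is a continuous bijection. It is a homeomorphism if its target is Hausdorff.*

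**Theorem B (main theorem).** *Assume* (M$^\pm$). *Let $g$ be regular and satisfy* (H0), (H1$^\pm$) *and* (H2$^\pm$).

1. *The map $\hat\Psi$ and its dual combine to a surjection $\Psi:\overline V\to\overline V_0$ extending the identity of $V$. With its fibres as strains, $\mathcal J:\overline V_0\to\overline V/{\sim}$ is a continuous bijection.*
2. *The map $\mathcal J$ is a homeomorphism in each of these cases:* (i) *the model is unnested;* (ii) *all strains are points;* (iii) *$\overline V/{\sim}$ is Hausdorff.*
3. *Conversely, for every model satisfying* (M$^\pm$) *that is not unnested, there is a regular $g$ satisfying* (2) *for which $\mathcal J$ is not a homeomorphism.*

So the Hausdorff assumption can be dropped for all such $g$ exactly when the model is unnested. Unnested models include all bounded $(M,d)$ and all Hadamard manifolds (§8).

To state pointwise criteria, put $E(v)=F(v)-Dr(v)\ge0$, where $Dr(v)$ is the upper directional derivative of the locally Lipschitz function $r$. The quantity $E$ vanishes on outgoing radial vectors.

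**(P⁺)** $|F_t-F|\le\eta(t)F_t+\zeta(r)F+\kappa(r)E$ on $V$. Here $\eta,\zeta,\kappa\ge0$ are continuous, $\eta$ and $\zeta$ are integrable on $[0,\infty)$, and $\zeta,\kappa\to0$ at infinity.

**(D⁺)** For each $R$ there are $T$, $C$ and a bounded, continuous, integrable $\lambda\ge0$ with $\partial_tF_t\ge-\lambda(r)F-CE$ on $W_{R,T}$.

**Theorem C.** *Assume* (M$^\pm$) *and* (H0).

1. (P⁺) *implies* (H1⁺) *and* (H2⁺).
2. *If $g$ is regular and satisfies* (P$^\pm$) *and* (D$^\pm$), *then the identity of $V$ extends to a homeomorphism $\overline V\cong\overline V_0$.*
3. *For every bounded continuous $\lambda\ge0$ with $\int_0^\infty\lambda=\infty$, some metric on $\mathbb R\times\mathbb R$ satisfies* (P$^\pm$) *and $|\partial_tF_t|\le\lambda(r)F$ relative to Minkowski space, and has a non-trivial strain.*

Condition (2) implies (H0), and it implies (P$^\pm$) with $\eta=1/\alpha-1$ and $\zeta=\kappa=0$. In that case our strains and maps are those of [1] (§7).

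If in addition $|\partial_tF_t|\le\lambda(|t|)F$, with $\lambda$ continuous, non-increasing and integrable, then Theorem C(2) applies. This carries out the suggestion in [5]. The other terms in (P$^\pm$) allow radiation.

**Corollary.** *Let $g_0$ be the Minkowski metric on $\mathbb R\times\mathbb R^n$, let $g=g_0+k$ have the form* (1) *with $k$ bounded, and put $N_\pm=\partial_t\pm\partial_r$. Suppose that, for some $\delta>0$, on $\{r\ge1,\ \pm t\ge0\}$,*
$$|k|\le Cr^{-\delta},\qquad |k(N_\pm,\cdot)|\le Cr^{-1/2-\delta},\qquad |k(N_\pm,N_\pm)|\le Cr^{-1-\delta}.$$
*Then $\overline V/{\sim}\cong\overline V_0$. If $\partial_tk$ obeys the same bounds, then $\overline V\cong\overline V_0$.*

For example, this covers an angular perturbation of size $r^{-1}\sin(t-r)$, which violates (2).

Regularity is the only hypothesis of Theorem B that is not implied by those of [1]. It cannot be omitted, and its modulus is optimal.

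**Theorem D.** *Take $M=\mathbb R^2\setminus\{0\}$ with the Euclidean model.*

1. *There is a metric satisfying all hypotheses of* [1, Theorem 6.11] *for which $\overline V/{\sim}$ is Hausdorff and $\mathcal J$ is discontinuous. Thus both topological assertions of that theorem fail as stated.*
2. *For every concave modulus $\mu$ with $\int_0^1d\sigma/\mu<\infty$, there is a metric satisfying* (2) *and $|F_t-F_s|\le C\mu(|t-s|)F$ for which $\mathcal J$ is discontinuous.*

Part 2 includes every Hölder exponent below $1$. It is a boundary analogue of the causal bubbles of Chruściel and Grant [7].

## 3. The collapse map

We use three standard facts.

**(F1)** Any point of an IP precedes all late terms of any generating chain. Hence two chains for the same IP have subsequences that interlace to form a chain.

**(F2)** If an IP $P$ lies in ${\rm LS}(P_n)$, then some IP $P'\supset P$ belongs to $\hat L$ of a subsequence (cf. [1, Lemma 5.15]). Indeed, choose $P'$ maximal by Zorn's lemma, take a chain $p_k$ for it, and choose increasing $n_k$ with $p_k\in P_{n_k}$.

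**(F3)** Limits for $\hat L$ and $L$ are topological limits and pass to subsequences. A map $\varphi$ is continuous if, whenever $\xi$ is such a limit of $(\xi_n)$, some subsequence of $\varphi(\xi_n)$ converges to $\varphi(\xi)$.

In the model, inclusion is the pointwise order, and $f\subset{\rm LI}(f_n)$ means $f\le\liminf f_n$. Also, $p\ll_0q$ implies $f_p<f_q$. The triangle inequality gives
$$f_p(x_0)=u(p),\qquad u(p)-d(\cdot,x_0)\le f_p\le u(p)+r. \tag{4}$$

In §§3–4 we assume (M⁺), (H0), (H1⁺) and (H2⁺). The metric $g_0$ satisfies these conditions and is regular.

**Lemma 1.** *Given a compact $K\subset Z$ and $t_1\in\mathbb R$, there is $C$ such that:*

(a) *If $p,q\in K\cap V$ and $t(q)-t(p)>C\,d(x(p),x(q))$, then $p\ll q$.*

(b) *While $t\le t_1$, future timelike curves starting in $K$ stay in a fixed compact subset of $Z$ and satisfy $F(\dot c)\le C\dot t$.*

*Moreover:*

(c) *If $p_n\to z$, $p_n\ll q_n$ and $t(q_n)\to t(z)$, then $q_n\to z$.*

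*Proof.* (a) Almost minimizing curves from $x(p)$ to $x(q)$ stay in a fixed set $\{r\le R\}$. Apply (H0).

(b) By (a), each $z\in K$ has a neighbourhood whose intersection with $V$ lies in the future of a point of $V$ close to $z-1$. Finitely many of these neighbourhoods cover $K$. By (H1⁺), the curves therefore satisfy $r\le t+R$ for a single $R$. Apply (M⁺) and (H0).

(c) By (b), the $q_n$ stay in a compact set, and each accumulation point $z'$ has $d(x(z),x(z'))=0$. Hence $z'=z$. ∎

We also need the following observation, valid for $R>0$:
$$p\ll q,\quad t(p)\ge T(R+1,1),\quad u(p)\ge R+1\quad\Longrightarrow\quad u(q)>R. \tag{5}$$
Otherwise the connecting curve contains points $p'\ll q'$ with $u(p')=R+1$ and $u(q')=R$. Then (H2⁺) gives $p'\ll_0q'+1$, so $u(p')<u(q')+1$, which is false.

Put $\Omega(P)=\sup_Pt$.

**Lemma 2.** *The map $\hat\Psi$ is well defined. For a chain $(p_k)$ generating $P$, exactly one of the following holds.*

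* *$\Omega(P)<\infty$, $p_k\to z\in Z$ and $\hat\Psi(P)=f_z$. We then say that $P$ ends at $z$.*
* *$\Omega(P)=\infty$, $u(p_k)\to\infty$, $P=V$ and $\hat\Psi(P)=\infty$.*
* *$\Omega(P)=\infty$, $u(p_k)$ is bounded, $\hat\Psi(P)\in\mathcal B$, and $f_{p_k}\le\hat\Psi(P)+\varepsilon_k$ for large $k$, with $\varepsilon_k\to0$.*

*Proof.* Suppose $\Omega(P)<\infty$. By Lemma 1(b), the chain lies in a compact set and $d(x(p_k),x(p_l))\le C(t(p_l)-t(p_k))$ for $k<l$. Any two accumulation points therefore coincide.

Suppose $\Omega(P)=\infty$. By (H1⁺), $u(p_k)$ is bounded below. If it is unbounded above, it tends to infinity by (5). Then $f_{p_k}\to\infty$ by (4), and $P=V$ by (H1⁺).

If $u(p_k)$ is bounded, (H2⁺) gives $\varepsilon_k\to0$ such that $p_k\ll_0p_l+\varepsilon_k$ for large $k$ and all $l>k$. Thus $f_{p_k}\le f_{p_l}+\varepsilon_k$. With (4), this shows that $f_{p_k}$ has a finite limit $b$ and that $f_{p_k}\le b+\varepsilon_k$. Thin the chain so that $\varepsilon_k\le2^{-k-1}$. Then $p_k-2^{-k}$ is a $g_0$-chain, so $b\in\mathcal B$.

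The limit exists for every chain, so by (F1) it depends only on $P$. ∎

In all three cases $\sup\hat\Psi(P)=\Omega(P)$.

**Lemma 3.** *There is a map $j:\hat V_0\to\hat V$ with $\hat\Psi\circ j={\rm id}$ and the following properties. Here $P_n\in\hat V$ and $f_n=\hat\Psi(P_n)$.*

(a) *If $P_n$ ends at $z_n$ and $z_n\to z$, then $j(f_z)\subset{\rm LI}(P_n)$. Moreover, every IP $P$ with $j(f_z)\subset P\subset{\rm LS}(P_n)$ ends at $z$.*

(b) *If $b\in\mathcal B\cup\{\infty\}$ and $b\le\liminf f_n$, then $j(b)\subset{\rm LI}(P_n)$.*

(c) *If $\Omega(P)=\infty$ and $P\subset{\rm LI}(P_n)$, then $\hat\Psi(P)\le\liminf f_n$.*

(d) *If $\hat\Psi(P)\in\mathcal B$ and $\hat\Psi(P')\ge\hat\Psi(P)+\delta$ with $\delta>0$, then $P\subset P'$.*

*In particular, by* (a) *and* (b), *$j(f)$ is the smallest IP in the fibre over $f$.*

*Proof.* We generate $j(f)$ by a sequence $q_k$ which, for large $k$, is a chain for both metrics.

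* For $f=\infty$, take $q_k=(k,x_0)$.
* For $f=f_z$, take $t(q_k)=t(z)-2^{-k}$ and $x(q_k)\in M$ within $4^{-k}$ of $x(z)$. Lemma 1(a) gives $q_k\ll q_{k+1}$.
* For $f=b\in\mathcal B$, take a $g_0$-chain $p_k$ for $b$ with $t(p_k)\ge T(k,2^{-k-1})+1$, and put $q_k=p_k-2^{-k}$. Applying (H2⁺) to $q_k\ll_0p_{k+1}-2^{-k}$ gives $q_k\ll q_{k+1}$.

In each case $f_{q_k}\to f$.

(a) For fixed large $k$, the point $q_k$ precedes all points of $V$ near $z$, by Lemma 1(a). Hence $q_k\in P_n$ for large $n$. An IP $P$ as in the statement has $\Omega(P)=t(z)$ and contains the $q_k$. It therefore ends at $z$, by Lemma 1(c).

For (b) and (c), it suffices to treat some subsequence of an arbitrary subsequence. If $f_n(x_0)\to\infty$, then $f_n\to\infty$, and ${\rm LI}(P_n)=V$ by (H1⁺). Both assertions then hold. So assume $f_n(x_0)<R$ for all $n$, with $R>0$. Late points $q$ of a chain for $P_n$ then have $u(q)<R$.

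(b) Now $b\ne\infty$. Use the points $p_k,q_k$ that define $j(b)$, and fix a large $k$. Since $t(p_k)<b(x(p_k))$, we have $t(p_k)<f_n(x(p_k))$ for large $n$. So $p_k\ll_0q$ for some $q\in P_n$ with $u(p_k)<u(q)<R$. Applying (H2⁺) to $q_k\ll_0q-2^{-k}$ gives $q_k\ll q$. Hence $q_k\in P_n$.

(c) Let $p_k$ be a chain for $P$. For fixed $k$ and large $n$, we have $p_k\ll q$ for all late points $q$ of a chain for $P_n$. By (5), $u(p_k)$ is bounded above. By (H1⁺) at $p_1$, both $u(p_k)$ and $u(q)$ are uniformly bounded below. Given $\varepsilon>0$, (H2⁺) now gives $f_{p_k}\le f_q+\varepsilon$ once $k$ is large. Take the limit in $q$, then in $n$, then in $k$.

(d) We may assume $P'\ne V$, so that $u$ is bounded on chains for both sets. Let $p_k$ be a chain for $P$. By Lemma 2, $t(p_k)+\delta/2<\hat\Psi(P')(x(p_k))$ for large $k$. Thus $p_k\ll_0q-\delta/2$ for late points $q$ of a chain for $P'$. For large $k$, (H2⁺) gives $p_k\ll q$. ∎

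## 4. Regular points

**Lemma 4.** *Let $z\in Z$ be regular.*

(a) *Exactly one IP, denoted $P_z$, ends at $z$.*

(b) *$P_z\in\hat L(P_n)$ if and only if, for large $n$, the $P_n$ end at points $z_n\to z$.*

(c) *Assume also the dual hypotheses, and let $Q_z$ be the IF starting at $z$. Then $P_z\sim_SQ_z$, and neither set has another partner.*

*Proof.* The main step adapts Osgood's uniqueness argument for ordinary differential equations.

*Claim.* There is $\delta_0>0$ with the following property. If $P$ ends at $z$, $q_n\to z'$, $t(z')\le t(z)+\delta_0$ and $P\subset{\rm LI}(I^-(q_n))$, then $P\subset j(f_{z'})$.

Let $N$ be a relatively compact product neighbourhood of $z$ on which (3) holds. By Lemma 1(c), we can choose $\delta_0$ and an open $U\ni z$ so that the following holds while $t\le t(z)+2\delta_0$: future timelike curves starting in $U$ stay in $N$, and so do their downward shifts by at most $\delta_0$.

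Let $p\in P\cap U$, and choose $0<\varepsilon<\delta_0$ with $p+\varepsilon\in P\cap U$. For large $n$ there is a timelike curve $(s,c(s))$ from $p+\varepsilon$ to $q_n$. It satisfies $F(\dot c)\le C$, with $C$ independent of $n$. Let $e$ solve
$$e'=-C\mu(e),\qquad e(t(p)+\varepsilon)=\varepsilon .$$
This function does not depend on $n$. It stays positive because $\int_0^1 d\sigma/\mu=\infty$. We have
$$F_{s-e}(\dot c)\le F_s(\dot c)+C\mu(e)<1-e',$$
so the curve $(s-e(s),c(s))$ is timelike. Hence $p\ll q_n-e(t(q_n))$.

These endpoints converge to a point strictly below $z'$ on its vertical line. By Lemma 1(a), they eventually belong to $j(f_{z'})$. Thus $P\cap U\subset j(f_{z'})$. Since $P\cap U$ contains a chain for $P$, the claim follows.

(a) Take for $q_n$ a chain for $P$. The claim gives $P\subset j(f_z)$, and Lemma 3 gives the reverse inclusion.

(b) Sufficiency follows from (a) and Lemma 3(a).

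Conversely, let $P_z\in\hat L(P_n)$. For large $n$, choose $p_n\in P_n$ from a fixed chain for $P_z$, with index tending to infinity. Suppose $\limsup\Omega(P_n)>t(z)$. Along a subsequence there are then $q_n\in P_n$ with $p_n\ll q_n$ and $t(q_n)=t(z)+\delta$, for a fixed $\delta\in(0,\delta_0]$. By Lemma 1(b), we may assume $q_n\to z'$. The claim, together with Lemma 3(a) for the sets $I^-(q_n)$, gives
$$P_z\subsetneq j(f_{z'})\subset{\rm LS}(P_n).$$
This contradicts maximality. So $\Omega(P_n)\to t(z)$, and $z_n\to z$ by Lemma 1(c).

(c) Let $q_n$ be a past-directed chain for an IF $Q$. The sets $I^-(q_n)$ decrease, and an IP lies in $\downarrow Q$ exactly when it lies in all of them. So $P_z$ is maximal in $\downarrow Q$ if and only if $P_z\in\hat L(I^-(q_n))$. By (b), this means $q_n\to z$, that is, $Q=Q_z$. Combine this with the dual statement. ∎

## 5. Proofs of Theorems A and B

**Theorem A.** Bijectivity follows from Lemmas 2 and 3.

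For continuity, let $f\in\hat L(f_n)$ and put $P_n=j(f_n)$. If $f=f_z$, Lemma 4(b) for $g_0$ shows that eventually $f_n=f_{z_n}$ with $z_n\to z$. So in every case Lemma 3(a) or 3(b) gives $j(f)\subset{\rm LI}(P_n)$. By (F2), after passing to a subsequence there is $P\supset j(f)$ with $P\in\hat L(P_n)$.

We claim that $\hat\Psi(P)=f$. If $f=f_z$, this is Lemma 3(a). Otherwise, two applications of Lemma 3(c) give
$$f\le\hat\Psi(P)\le\liminf f_n,$$
and the maximality of $f$ proves the claim. Thus $\hat{\mathcal J}(f_n)\to\hat{\mathcal J}(f)$ along the subsequence, and (F3) applies.

Now suppose that the quotient is Hausdorff. We must show that $\hat\Psi$ is continuous. Let $P\in\hat L(P_n)$ and $f_n=\hat\Psi(P_n)$. By (H1⁺), $f_n(x_0)\ge-R$ for some $R$ and all large $n$, so $f_n\ge f_{(-R,x_0)}$. By (F2), some $f$ lies in $\hat L$ of a subsequence. Along it, the classes $[P_n]$ converge both to $[P]$ and to $\hat{\mathcal J}(f)$. Hence $f=\hat\Psi(P)$, and (F3) applies. ∎

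**Theorem B(1).** An IP with $\Omega=\infty$ has empty common future. By Lemma 4(c), $\overline V$ is therefore the union of $\hat V$ and $\check V$, glued along $Z$.

By Lemma 4(b), a subset of $\overline V$ is closed exactly when its intersections with $\hat V$ and $\check V$ are closed in those spaces. The same holds for $\overline V_0$. The assertion now follows from Theorem A and its dual. ∎

**Theorem B(2).** We must show that $\Psi$ is continuous. By the gluing description and time duality, it suffices to treat $\hat\Psi$. In case (iii), $\hat V/{\sim}$ injects continuously into a Hausdorff space, so Theorem A applies.

In cases (i) and (ii), let $P\in\hat L(P_n)$ and $f_n=\hat\Psi(P_n)$. If $P$ ends at $z$, Lemma 4(b) for $g$ and for $g_0$ gives $f_z\in\hat L(f_n)$.

Otherwise put $b=\hat\Psi(P)$. By Lemma 3(c) and (F2), after passing to a subsequence there is $b'\ge b$ with $b'\in\hat L(f_n)$. By Lemma 3(b), $j(b')\subset{\rm LI}(P_n)$. Suppose $b'\ne b$.

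* In case (i), $b'\ge b+\delta$ for some $\delta>0$. So $P\subset j(b')$ by Lemma 3(d).
* In case (ii), $P=j(b)$. So $P\subset j(b')$ by Lemma 3(b), applied to a constant sequence.

The inclusion is strict, which contradicts the maximality of $P$. Hence $b\in\hat L(f_n)$, and (F3) applies. ∎

**Theorem B(3).** By time duality, we may assume that $b\le b'$ in $\mathcal B$ with $b'-b$ non-constant. Let $(s,c(s))$ be a smooth $g_0$-timelike curve generating $b$.

The function $\phi(s)=b'(c(s))-s$ is non-negative. It is non-increasing because $b'(y)\le b'(x)+d(x,y)$. Subtract a constant from $b'$ so that $\phi\to0$. We still have $b'\ge b$, since $b'(x)\ge b'(c(s))-d(x,c(s))\ge s-d(x,c(s))$.

Mollifying $\phi$ over $[s-1,s]$ and adding $e^{-s}$ gives a smooth $\delta>\phi$ with $\delta\to0$ and $-\frac12\le\delta'\le0$ for all large $s$. For a large $s_0$, put
$$\gamma(s)=(s+\delta(s),c(s)),\qquad s\ge s_0 .$$
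This curve lies in the open set $\{t>b'(x)\}$.

Choose a smooth $\alpha:\mathbb R\to[\frac12,1]$, equal to $1$ near $-\infty$, with $\alpha(s+\delta(s))=1+\delta'(s)$ for $s\ge s_0$. On this range $(1/\alpha-1)\,dt=-\delta'\,ds$, so the integral in (2) is finite.

Choose a smooth $\chi:V\to[0,1]$, equal to $1$ on $\gamma$, with support $A\subset\{t>b'(x)\}$. Take $A$ so thin that each $A\cap\{t\le T\}$ is compact, and the distance from $p\in A$ to $\gamma$ tends to $0$ as $t(p)\to\infty$. Then $f_p\to b$ as $t(p)\to\infty$ in $A$.

Put $\beta=1-\chi+\chi\alpha$. Define $g$ by multiplying the one-form of $g_0$ by $\beta$ and its Riemannian metric by $\beta^2$. Then $F_t=\beta F$, so (2) holds, and $\gamma$ is $g$-timelike. Near each point of $Z\setminus V$ we have $g=g_0$, so $g$ is regular. The lemmas apply to $g$ by Theorem C(1), whose proof below is independent of this section.

The IP $I^-(\gamma)$ lies over $b$. By Lemma 3(d), it is contained in each $P_n=j(b'+1/n)$. By (F2), some $P\supset I^-(\gamma)$ lies in $\hat L$ of a subsequence of $(P_n)$. Lemma 3(c) gives $\hat\Psi(P)\le b'$.

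Take a timelike curve that generates $P$ and starts on $\gamma$. If it had a last point $p$ in $A$, it would be $g_0$-timelike afterwards. This would give
$$t(p)\le\hat\Psi(P)(x(p))\le b'(x(p)),$$
contrary to the choice of $A$. So the curve meets $A$ at arbitrarily late times, and $\hat\Psi(P)=b$.

The set $\{b'\}\cup\{b'+1/n:n\ge1\}$ is closed in $\overline V_0$. Its preimage under $\Psi$ contains every $(P_n,\emptyset)$ but not $(P,\emptyset)$. Hence $\Psi$ is discontinuous. ∎

## 6. Proofs of Theorem C and the Corollary

**Theorem C(1).** Put
$$\beta=\zeta+\kappa,\qquad \Phi(t,x)=\int_t^\infty\eta+\int_{r(x)}^\infty\zeta\ \ge0 .$$
Along any piecewise smooth curve, $F(\dot c)=\dot r+E(\dot c)$ almost everywhere. Along a future causal curve, (P⁺) therefore gives
$$|F_t(\dot c)-F(\dot c)|\le-\dot\Phi+\beta E,\qquad \dot u\ge\dot\Phi+(1-\beta)E. \tag{6}$$

This has two consequences. First, a causal curve from $p$ to $q$ on which $\beta\le\frac12$ satisfies
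$$0\le\tfrac12\int E\le u(q)-u(p)+\Phi(p). \tag{7}$$
Second, lift a curve $c$ from $x(p)$ to $y$ by solving $\dot t=F_t(\dot c)$, starting at $p$. By (6), $t$ stays bounded, so the lift exists throughout. Every point strictly above its endpoint lies in $I^+(p)$. Hence
$$s>t(p)+{\rm length}_F(c)+\Phi(p)+\int_c\beta E\quad\Longrightarrow\quad p\ll(s,y). \tag{8}$$

*Proof of* (H1⁺). In (8), choose $c$ of length less than $d(x(p),y)+1$. Then
$$\int_cE={\rm length}_F(c)-r(y)+r(x(p))\le d(x(p),x_0)+r(x(p))+1 .$$
So (8) gives $\{u>R\}\subset I^+(p)$ for some $R$.

Next, fix $r_1$ with $\beta\le\frac12$ on $[r_1,\infty)$, and let $p\ll q$. If $r(q)\le r_1$, then $u(q)\ge t(p)-r_1$. Otherwise apply (7) to the final part of the connecting curve in $\{r\ge r_1\}$. In both cases
$$u(q)\ge\min\{u(p),\,t(p)-r_1\}-\sup_{t\ge t(p)}\Phi .$$

*Proof of* (H2⁺). Let $0<\varepsilon'\le\frac12$. Choose $r_1$ and $T>r_1+3R+1$ such that $\beta,\Phi\le\varepsilon'$ on $\{r\ge r_1,\ t\ge T\}$. Let $p,q\in W_{R,T}$.

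Suppose $p\ll q$. The connecting curve avoids $\{r\le r_1\}$, since otherwise (7) would give $u(q)\ge T-r_1-\varepsilon'>R$. So $\int E\le4R+1$ by (7). Then (6) gives
$$d(x(p),x(q))<t(q)-t(p)+(4R+2)\varepsilon' .$$

Suppose $p\ll_0q$. Choose $c$ from $x(p)$ to $x(q)$ of length less than $t(q)-t(p)$. Then $\int_cE<u(q)-u(p)\le2R$. Since $\dot r\ge-E$, we have $r\ge T-3R>r_1$ on $c$. By (8), $p\ll q+(2R+1)\varepsilon'$.

Taking $\varepsilon'$ small proves (H2⁺). ∎

**Theorem C(2).** By Theorem B(2)(ii), Lemma 4(a) and time duality, it suffices to show that $P\subset j(b)$ whenever $\hat\Psi(P)=b\in\mathcal B$.

Let $(s,c(s))$ be a timelike curve generating $P$. The function $u$ is bounded on it. So $r\to\infty$, and $\int^\infty E<\infty$ by (7). Consider the piecewise continuous function
$$m(s)=\max_{s-1\le t\le s}\max\{0,-\partial_tF_t(\dot c(s))\}.$$
By (D⁺), $m\le\lambda(r)\dot r+(C+\sup\lambda)E$ for almost all large $s$. Hence $m$ is integrable.

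Given $p\in P$, choose $s_0$ and $0<\varepsilon\le1$ with $p\ll(s_0-\varepsilon,c(s_0))$. Put $e(s)=\varepsilon\exp(-\int_{s_0}^sm)$. Then
$$F_{s-e}(\dot c)<1+me=1-e'.$$
So $(s-e(s),c(s))$ is timelike. Its past contains $p$ and lies over $b-e(\infty)$, where $e(\infty)>0$. By Lemma 3(d), $p\in j(b)$. ∎

**Theorem C(3).** This is a quantitative version of [1, Example 5.9].

Choose a smooth $\nu:\mathbb R\to[0,\frac12]$, supported in $(0,\infty)$, with $\nu\le\lambda/2$ and $\int\nu=\infty$. Choose a smooth $\chi:\mathbb R\to[0,1]$, supported in $(0,2)$, with $\chi(1)=1$ and $|\chi'|\le2$. Put $w(x)=\exp(-\int_0^x\nu)$ and
$$F_t(v)=\Big(1-\nu(x)w(x)\,\chi\Big(\frac{t-x}{w(x)}\Big)\Big)|v| .$$
Then $|\partial_tF_t|\le\lambda(r)F$, and (P$^\pm$) holds with $\zeta=\nu w=-w'$.

The graphs $t=x$ and $t=x+w(x)$ are null curves, and future timelike curves cross them only upwards. Their pasts are therefore the two distinct regions below them. Since $w\to0$ at $+\infty$, both are IPs over $b(x)=x$. ∎

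**Corollary.** Let $|v|=1$ and $N=(1,v)$. Factoring the quadratic polynomial $\tau\mapsto g((\tau,v),(\tau,v))$ gives
$$k(N,N)=(F_t(v)-1)(1+F_t(-v)).$$
Also $|N-N_+|^2=2E(v)$. Hence, for $r\ge1$ and $t\ge0$,
$$|F_t(v)-1|\le|k(N,N)|\le C\big(r^{-1-\delta}+r^{-1/2-\delta}\sqrt E+r^{-\delta}E\big)\le C'\big(r^{-1-\delta}+r^{-\delta}E\big).$$

The region $r\le1$ is absorbed into $\zeta$, since $k$ is bounded. The region $t\le0$ is absorbed into $\eta$, since $F_t$ and $F$ are uniformly comparable on bounded time intervals. So (P⁺) holds, and dually (P⁻).

The Euclidean Busemann functions are the affine functions with unit gradient. The model is therefore unnested, and Theorem B applies.

Finally, put $N'=(F_t(v),v)$. Differentiating $g(N',N')=0$ gives
$$\partial_tF_t(v)=\frac{(\partial_tk)(N',N')}{F_t(v)+F_t(-v)} .$$
For large $r$ this is $O\big(|(\partial_tk)(N,N)|+|F_t(v)-1|\big)$. The same estimate as above then gives (D$^\pm$), and Theorem C(2) applies. ∎

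## 7. Agreement with the framework of [1]

**The model.** In [1], following [3], the generalized-distance hypothesis is used with the forward, backward and symmetrized Cauchy completions identified. Thus $X$ is locally compact, forward and backward Cauchy sequences converge, and $d(y,y_n)\to0$ if and only if $d(y_n,y)\to0$. In particular, $d$ separates points.

Compactness of $K_R=\{r\le R\}$ follows by the usual Hopf–Rinow argument. The set $K_0$ is a point. If $K_R$ is compact, then so is $K_{R+\varepsilon}$ for small $\varepsilon$, by local compactness.

Now suppose that $K_s$ is compact for all $s<R$, and let $y_n\in M$ with $r(y_n)\to R$. Join $x_0$ to $y_n$ by curves $c_n:[0,R]\to M$ with constant speeds tending to $1$. Along a subsequence, $c_n(s)$ converges for each rational $s<R$. The limits are forward Cauchy as $s\uparrow R$, and their limit $y$ satisfies $d(y,y_n)\to0$. So $K_R$ is compact. This proves (M⁺), and (M⁻) is dual.

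**The strains.** Assume (2), and let $I^-_{op}$ denote pasts for the cones of $\alpha(t)F$. In [1, Definition 5.11], two IPs are equivalent if they contain a common model IP and all three sets have the same $I^-_{op}$.

Taking limits along a chain gives
$$I^-_{op}(P)=\Big\{(t,x):\int_0^t\frac{ds}{\alpha}<\hat\Psi(P)(x)+\int_0^{\Omega(P)}\Big(\frac1\alpha-1\Big)ds\Big\},$$
and the same formula holds for model IPs. The number $\Omega(P)$ equals both $\sup\hat\Psi(P)$ and the supremum of $t$ on $I^-_{op}(P)$. Hence $I^-_{op}(P)$ and $\hat\Psi(P)$ determine each other.

Our chain for $j(f)$ is also a $g_0$-chain for $f$. So $j(f)=I^-(\{t<f\})$, which is the map $\hat j$ of [1], and every IP over $f$ contains $\{t<f\}$. Thus the future strains of [1] are the fibres of $\hat\Psi$.

The total strains [1, Definition 6.5] are defined by applying this to each non-empty component of a pair. They are therefore the fibres of $\Psi$, and the two maps $\mathcal J$ agree.

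## 8. Nested and unnested models

If $(M,d)$ is bounded, then $\mathcal B=\emptyset$, and the model is unnested.

On a Hadamard manifold, each $b\in\mathcal B$ is concave and $C^1$, with a unit gradient whose integral curves are geodesics. Suppose $b\le b'$. Along a gradient ray $c$ of $b$, the function $b'(c(s))-s$ is concave, non-increasing and bounded below. It is therefore constant, so $\nabla b'=\nabla b$. Hence the model is unnested.

Nested models also exist. The following one is of a type considered in [6]. On $\mathbb R^2$ take the metric $H(y)^2dx^2+dy^2$, where $H\ge1$ with equality exactly at $y=\pm1$. Let $b_\pm$ be the Busemann functions of the rays $s\mapsto(s,\pm1)$. Then $b_+\le b_-+2$. The functions $x\pm\int_0^y\sqrt{1-H^{-2}}$ are $1$-Lipschitz, which gives $b_\pm(0,\mp1)<0=b_\pm(0,\pm1)$. So $b_+-b_-$ is not constant.

## 9. Proof of Theorem D

Here $Z=\mathbb R^3$, with coordinates $(t,x^1,x^2)$ and origin $O$. Write $\le_0$ for the Minkowski causal relation on $\mathbb R^3$.

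We use metrics $g=-dt^2+a^{-2}|dx|^2$ with the following properties.

* The function $a:\mathbb R^3\setminus\{O\}\to[1,3]$ is smooth, and $a(-p)=a(p)$.
* We have $a=1$ outside $A\cup(-A)$, where $A\subset\{x^1<t<0\}$ and $A\cup\{O\}$ is compact.
* The set $A$ contains a future $g$-timelike curve $\gamma$ converging to $O$.

Such a metric satisfies (2), with $\alpha=1$ outside a bounded interval. The Cauchy completion of $M$ is the Euclidean plane. So all hypotheses of [1, Theorem 6.11] hold.

Every point except $O$ is regular. By Lemma 4(c), S-related sets have the same endpoint. So $\Psi:\overline V\to\overline V_0$ is still defined, and by §7 its fibres are the strains.

A piece of a $g$-timelike curve whose interior misses $\pm A$ is $g_0$-causal. The function $t-x^1$ is non-decreasing on such pieces, positive on $A$ and negative on $-A$. Therefore
$$\text{no future timelike curve runs from } A \text{ to } -A. \tag{9}$$

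**Lemma 5.** *For every such metric, $\mathcal J$ is discontinuous.*

*Proof.* Put $P_0=\{t<-|x|\}\cap V$, $Q_0=-P_0$ and $p_n=(0,0,1/n)$.

The Minkowski causal pasts of $O$ and of $p_n$ lie in $\{t\le x^1,\ t\le0\}$, which misses $\pm A$. So $I^-(p)=I_0^-(p)$ for $p=p_n$ and for $p\in P_0$. Hence $P_0$ is an IP, and $\hat L(I^-(p_n))=\{P_0\}$ along every subsequence. The dual statement holds for $Q_0$.

The only possible $L$-limits of a subsequence of $(p_n)$ are thus
$$(P_0,Q_0),\qquad(P_0,\emptyset),\qquad(\emptyset,Q_0).$$
We show that none of these belongs to $\overline V$.

Since $\gamma$ converges to $O$ and $a\ge1$, we have $P_0\subsetneq I^-(\gamma)\subset\,\downarrow Q_0$. This excludes the first pair.

Dually, $I^+(-\gamma)\subset\,\uparrow P_0$. Let $Q$ be a maximal IF in $\uparrow P_0$ containing $I^+(-\gamma)$. Then $P_0\subset\,\downarrow Q$. Conversely, let $p\in\,\downarrow Q$. Join $p$ by a timelike curve to a point $q$ of $-\gamma$, and let $q'$ be the first point of this curve in $-A$. By (9), the curve does not meet $A$, so $p\le_0q'$. As $q\to O$ we have $q'\to O$, and hence $p\le_0O$.

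Since $\downarrow Q$ is open, it follows that $\downarrow Q=P_0$. Thus $P_0\sim_SQ$, which excludes the second pair. Symmetry excludes the third.

The set $S=\{p_n:n\ge1\}$ is therefore closed in $\overline V$. By Lemma 4 it is a union of strains, so its image in the quotient is closed. The preimage of that image under $\mathcal J$ is $S$. But $S$ is not closed in $\overline V_0$, where $p_n\to O$. ∎

This also locates the gap in the proof of [1, Theorem 6.11]. The past and future limits extracted there need not be S-related.

**Proof of D(1).** Put $\ell(s)=2s-s^{3/2}$ and
$$A=\{(-s,x):0<s\le\tfrac1{10},\ |x+\ell(s)e_1|\le s^2\}.$$
Let $\gamma$ be the curve $(-s,-\ell(s)e_1)$, $0<s\le\frac1{20}$, traversed as $s$ decreases. Its speed is less than $2$. Choose $a$ as above with $a=3$ on $\gamma$. Then Lemma 5 applies.

The space $\overline V_0$ is the causal completion of three-dimensional Minkowski space, which is Hausdorff. To prove that $\overline V/{\sim}$ is Hausdorff, it therefore suffices to show that $\Psi$ is continuous.

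Let $(P,Q)\in L((P_n,Q_n))$. By symmetry we may assume $P\ne\emptyset$. The model is unnested, so the proof of Theorem B(2) applies unless $P$ ends at $O$. In that case it suffices, by Lemma 1(c), to show that $\limsup\Omega(P_n)\le0$.

If $Q\ne\emptyset$, each $q\in Q$ lies in $Q_n$ for large $n$, and then $\Omega(P_n)\le t(q)$. Since $Q$ starts at $O$, the assertion follows.

Now let $Q=\emptyset$, so that $P$ has no partner. This has two consequences.

* The set $P$ lies in $\downarrow Q_0$ but is not maximal there. Otherwise a maximal IF in $\uparrow P$ containing $Q_0$ would be a partner.
* We have $P\ne P_0$, since $P_0$ has a partner. A timelike curve converging to $O$ that eventually avoids $A$ generates $P_0$. So $P$ is generated by a chain $o_k\in A$.

Suppose that $\Omega(P_n)>\delta>0$ along a subsequence. As in Lemma 4(b), we obtain $q_n=(\delta,y_n)\in P_n$ with $o_{k(n)}\ll q_n$, $k(n)\to\infty$ and $y_n\to y$.

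If $|y_n|<\delta$ infinitely often, then $\downarrow Q_0\subset{\rm LS}(P_n)$. This contradicts the maximality of $P$ in ${\rm LS}(P_n)$. So we may assume $|y_n|\ge\delta$.

Let $(-s_n,x_n)$ be the last point in $A$ of a timelike curve from $o_{k(n)}$ to $q_n$. Then $s_n\to0$, and (9) gives $|y_n-x_n|\le\delta+s_n$. In particular, $|y|=\delta$. Uniformly for $(-s,x)\in A$ and $|y'|\ge\delta$,
$$|y'-x|=|y'|+\ell(s)\,\frac{\langle y',e_1\rangle}{|y'|}+O(s^2). \tag{10}$$
Apply (10) to $y_n$ and $x_n$, and divide by $s_n$. In the limit we get $\langle y,e_1\rangle/\delta\le\frac12$.

Now apply (10) to $y$ and $o_k=(-s,x)$. For large $k$,
$$|y-x|\le\delta+s-\tfrac12s^{3/2}+O(s^2)<\delta+s .$$
Thus $o_k\ll(\delta,y)$, and so $P\subsetneq I^-((\delta,y))\subset{\rm LS}(P_n)$. This again contradicts maximality. ∎

**Proof of D(2).** Average $\mu(\tau\,\cdot)$ over $\tau\in[1,2]$ against a smooth probability density. This gives a concave modulus between $\mu$ and $2\mu$. We may therefore assume that $\mu$ is smooth on $(0,\infty)$.

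Define $w(s)>0$ by $s=\int_0^{w(s)}d\sigma/\mu(\sigma)$, so that $w'=\mu(w)$. Choose $s_0>0$ with $\mu(w(s_0))\le1$. Put $\ell(s)=s+w(s)$ and
$$A=\{(-s,x):0<s\le s_0,\ |x+\ell(s)e_1|\le w(s)/2\}.$$

Take smooth cut-offs $\chi$ and $\theta$ with values in $[0,1]$. Let $\chi$ be supported in the open disc of radius $\frac12$, with $\chi(0)=1$. Let $\theta=1$ on $[0,s_0/2]$ and $\theta=0$ near $s_0$. For $0<s\le s_0$ put
$$a(-s,x)=1+2\,\theta(s)\,\mu(w(s))\,\chi\Big(\frac{x+\ell(s)e_1}{w(s)}\Big).$$
Extend $a$ by the symmetry $a(-p)=a(p)$, and by $1$ elsewhere.

The curve $(-s,-\ell(s)e_1)$, $0<s\le s_0/2$, has speed $1+\mu(w)<a$. So Lemma 5 applies.

It remains to check the modulus. Concavity gives $\mu'(w)\le\mu(w)/w$. Hence
$$|a-1|\le2\mu(w),\qquad|\nabla a|\le C\mu(w)/w .$$
Consider a segment of length $\rho$ in $\{-s_0\le t\le0\}$.

* If $w\le\rho$ somewhere on it, then $w\le2\rho$ throughout, since $w'\le1$. The oscillation of $a$ is then at most $4\mu(\rho)$.
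* Otherwise $|\nabla a|\le C\mu(\rho)/\rho$ on it, by concavity. The oscillation is then at most $C\mu(\rho)$.

By symmetry, and by splitting segments at $t=0,\pm s_0$, the function $a$ has modulus $C\mu$ on $\mathbb R^3$. Since $F_t=F/a$ and $a\ge1$, we obtain $|F_t-F_s|\le C\mu(|t-s|)F$. ∎
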